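# Convergence of the Newmark finite element method for nonlinear elastodynamics, with linear elements and no coupling of time step and mesh size

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove optimal-order error estimates for the Newmark finite element discretization of smooth solutions of nonlinear elastodynamics in two and three dimensions. The stored energy need only satisfy the Legendre–Hadamard condition along the solution. The result covers every polynomial degree $k\ge1$ and all Newmark parameters $\beta\ge0$, $\gamma\ge\frac12$. For $2\beta\ge\gamma$, which includes the trapezoidal rule, no relation between time step and mesh size is needed. For $2\beta<\gamma$, the stability condition of the linearized problem suffices. The proof extends to quasilinear systems a discrete higher-regularity argument that Gorynina, Lozinski and Picasso used to study an a posteriori estimator for the linear wave equation.

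## 1. The problem and previous results

Let $\Omega\subset\mathbb R^d$, $d\in\{2,3\}$, be a bounded smooth domain. We consider

$$
\ddot u-\operatorname{div}S(\nabla u)=f\quad\text{in }\Omega\times(0,T),\qquad u=0\quad\text{on }\partial\Omega, \tag{1}
$$

where $u$ takes values in $\mathbb R^m$ and $S=W'$ is the derivative of a stored energy. For $m=d$ this is finite-strain elastodynamics. Smooth solutions exist locally in time for smooth compatible data [5]. A standard discretization in computational mechanics combines linear finite elements with Newmark time stepping.

Realistic energies $W$ are not convex. To keep the discrete problem hyperbolic, one must therefore control the discrete gradient in $L^\infty$. The usual method applies an inverse inequality to the error. This loses a negative power of the mesh size $h$, and so restricts both the degree $k$ and the time step $\tau$.

The best results that I know for (1) are the following.

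* Makridakis [16] proved optimal $L^2$ estimates for semidiscrete and fully discrete Galerkin methods. Already the semidiscrete result assumes $k>d/2$ (see also [21, §1]), which excludes linear elements.
* Ortner and Süli [19] analysed discontinuous Galerkin methods with mixed boundary conditions, without time discretization.
* Shao [21] proved fully discrete estimates for a discontinuous Galerkin time discretization, assuming $k>d/2+1$ and $\tau\simeq h^2$.

Similar restrictions persist for related scalar equations. Dörich [7] weakens the step-size condition for $\lambda(u)\ddot u=\Delta u+g$. For the inviscid Kuznetsov equation, Dörich and Nikolić [8] need $k\ge2$ and $\tau\lesssim h^{1+d/6+\varepsilon}$. They remark that this condition appears to be an artifact of the analysis, and that linear elements work in practice. Estimates without step-size coupling are known for parabolic systems [15], for semilinear waves [4], and for a Fourier discretization of a one-dimensional periodic quasilinear wave equation [11].

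**What is new.** The theorem below removes both restrictions for (1). To my knowledge, it is the first convergence theorem for linear elements under the Legendre–Hadamard condition in dimensions two and three. It is also, to my knowledge, the first fully discrete finite element estimate for (1), in any degree, with no coupling between $\tau$ and $h$.

**The idea.** Gorynina, Lozinski and Picasso [12, §3.2] studied the trapezoidal Newmark scheme for the linear wave equation. They bounded high discrete time derivatives of the numerical solution uniformly in $h$ and $\tau$ by applying the energy method to the differenced scheme. Their key observation is that the initial value of this higher energy is bounded when the data are elliptic projections. The discrete acceleration is then an $L^2$ projection, and that projection is stable in a discrete $H^2$ norm.

We use such a bound in place of the inverse inequality. This yields a discrete version of the energy method of Dafermos and Hrusa [5]. Stronger discrete norms are also used in [7, 8]. Three further ingredients are needed.

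1. A discrete $W^{2,4}$ norm in which nonlinear calculus and elliptic regularity hold uniformly in $h$, even for $k=1$.
2. A different higher energy from that of [12]. Under the trapezoidal rule, modes of frequency much larger than $1/\tau$ essentially alternate in sign, so taking differences gains no spatial regularity. We differentiate twice using the equation and take only one difference.
3. A contraction argument that constructs each time step for every ratio $\tau/h$.

## 2. The result

### Assumptions on the solution

Fix $k\ge1$, and let $W$ be smooth on an open set $\mathcal O\subset\mathbb R^{m\times d}$.

**(H)** The function $u\in C^4([0,T];C^{k+1}(\overline\Omega))$ solves (1), with $f\in C^3([0,T];L^4(\Omega))$. Every value $F$ of $\nabla u$ lies in $\mathcal O$ and satisfies $W''(F)[\xi\otimes\zeta,\xi\otimes\zeta]>0$ for all $\xi\ne0$, $\zeta\neq0$.

Neither $u$ nor $T$ is assumed small. Put $\mathbb A_t=S'(\nabla u(t))$. By Gårding's inequality we can fix $\lambda\ge0$ such that the symmetric forms

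$$
\mathfrak b_t(z,\phi)=\int_\Omega \mathbb A_t\nabla z:\nabla\phi+\lambda\, z\cdot\phi
$$

are uniformly coercive on $H_0^1(\Omega)$. By the $L^p$ theory of strongly elliptic systems [1, 17], the associated operator $\mathcal L_t$ is an isomorphism

$$
W^{2,p}(\Omega)\cap W^{1,p}_0(\Omega)\to L^p(\Omega)\quad\text{and}\quad W_0^{1,p}(\Omega)\to W^{-1,p}(\Omega),\qquad 1<p<\infty. \tag{2}
$$

The bounds are uniform in $t$, by continuity.

### Finite elements

Let $V_h\subset H^1_0(\Omega)^m$ be the Lagrange space of degree $k$ on a shape-regular, quasi-uniform simplicial mesh of a domain $\Omega_h$. We allow two settings.

* $\Omega_h=\Omega$ and $k\geq 1$, with curved elements that are regular of order $k$ [2, 14].
* $\Omega$ is convex, $k=1$, and the elements are straight, with boundary vertices on $\partial\Omega$. Functions in $V_h$ are extended by zero outside $\Omega_h$.

Norms and inner products are over $\Omega_h$ unless $\Omega$ is displayed. We write $\|\cdot\|$, $\|\cdot\|_p$, $\|\cdot\|_{1,p}$ and $\|\cdot\|_V$ for the norms of $L^2$, $L^p$, $W^{1,p}$ and $H^1$. The dual norm of $\|\cdot\|_V$ on $V_h$ is $\|\cdot\|_{V'}$. For $p\in\{2,4\}$ define $\bar p$ by $1/p=1/4+1/\bar p$, so that $\bar 2=4$ and $\bar4=\infty$.

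We use the elementwise inverse inequalities and the elementwise $L^\infty$ stability of the nodal interpolant $N_h$. We also use a standard quasi-interpolant $I_h$ into $V_h$. For $Z$ vanishing on $\partial\Omega$, it satisfies

$$
\|Z-I_hZ\|_p+h\|Z-I_hZ\|_{1,p}\le Ch^s\|Z\|_{W^{s,p}(\Omega)},\qquad 1\le s\le k+1,\quad p\in\{\tfrac43,2,4\}, \tag{3}
$$

$$
\|\nabla(Z-I_hZ)\|_{\bar p}\le Ch^{1/4}\|Z\|_{W^{2,p}(\Omega)},\qquad p\in\{2,4\}. \tag{4}
$$

For $p\le2$, the left side of (3) may be taken over $\Omega$. In the second setting this holds because $\Omega\setminus\Omega_h$ has width $O(h^2)$, so that $\|\nabla Z\|_{L^p(\Omega\setminus\Omega_h)}\le Ch^{2/p}\|Z\|_{W^{2,p}(\Omega)}$.

Let $P_h$ be the $L^2$ projection onto $V_h$. Define $\operatorname{div}_hG\in V_h$ by $(\operatorname{div}_hG,\phi)=-(G,\nabla\phi)$ for all $\phi\in V_h$.

### The scheme

Let $t_n=n\tau$. The Newmark method determines $u^n,v^n,a^n\in V_h$ from

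$$
\begin{aligned}
a^n&=P_hf(t_n)+\operatorname{div}_hS(\nabla u^n), &&n\ge0,\\
u^n&=u^{n-1}+\tau v^{n-1}+\tau^2\big[(\tfrac12-\beta)a^{n-1}+\beta a^n\big],&&n\ge1,\\
v^n&=v^{n-1}+\tau\big[(1-\gamma)a^{n-1}+\gamma a^n\big],&&n\ge1 .
\end{aligned} \tag{5}
$$

As in [16, 21], we use the nonlinear elliptic projection $w(t)\in V_h$, defined by

$$
\big(S(\nabla w)-S(\nabla u),\nabla\phi\big)+\lambda(w-u,\phi)=0\qquad\forall\phi\in V_h. \tag{6}
$$

Lemma 4 shows that it exists and is locally unique. The initial values are

$$
u^0=w(0),\qquad v^0=\dot w(0). \tag{7}
$$

They are computed from $u(0)$ and $\dot u(0)$ by one nonlinear and one linear static solve. If $u(0)=\dot u(0)=0$, both are zero.

**Theorem.** *Assume (H). Fix $\beta\ge0$, $\gamma\ge\frac12$ and $\theta\in(0,1)$. There are positive constants $h_0,\tau_0,\delta_1,C$, independent of $h$ and $\tau$, with the following property.*

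*Let $h\le h_0$ and $\tau\le\tau_0$. If $2\beta<\gamma$, and only then, assume also that*

$$
(\tfrac\gamma2-\beta)\,\tau^2\,(\mathbb A_t\nabla z,\nabla z)\le\theta\|z\|^2\qquad\forall z\in V_h,\ t\in[0,T]. \tag{8}
$$

*Then (5), (7) has exactly one solution with $\|\nabla(u^n-u(t_n))\|_\infty\le\delta_1$ for all $t_n\le T$. With $\varepsilon_\tau=\tau^2+(\gamma-\frac12)\tau$, it satisfies*

$$
\begin{aligned}
\|u^n-u(t_n)\|+\|v^n-\dot u(t_n)\|&\le C(h^{k+1}+\varepsilon_\tau),\\
\|u^n-u(t_n)\|_V&\le C(h^k+\varepsilon_\tau),\\
\|\nabla(u^n-u(t_n))\|_\infty&\le C(h+\tau)^{1/12}.
\end{aligned}
$$

Condition (8) is the strict form of the classical linear stability limit $\tau\omega_{\max}\le(\gamma/2-\beta)^{-1/2}$, where $\omega_{\max}$ is the largest discrete frequency [13, Ch. 9]. The first two estimates have the same optimal orders as for linear problems. No optimality is claimed for the third. Traction boundary conditions, mass lumping and other choices of initial values are not treated here.

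In the proof we multiply $W$ by a cutoff equal to one near the compact range of $\nabla u$, so that $W\in C_c^\infty(\mathbb R^{m\times d})$. For small $\delta_1$ this does not affect the statement. Throughout, $h$ and $\tau$ are assumed sufficiently small, with thresholds that do not depend on each other.

## 3. Finite element tools

### 3.1 Stability of projections

Estimates of the following type are classical [6, 9, 20]. For the exponent $4$ there is a short proof that covers our systems. It uses the superapproximation idea of [18].

**Lemma 1.**

(a) $\|P_hg\|_p\le C\|g\|_p$ for $p\in\{\frac43,2,4\}$.

(b) Let $p\in\{2,4\}$. If $z\in V_h$ satisfies $\mathfrak b_t(z,\phi)=(G,\nabla\phi)+(g,\phi)$ for all $\phi\in V_h$, then
$$\|z\|_{1,p}\le C(\|G\|_p+\|g\|_p).$$
In particular, the $\mathfrak b_t$-orthogonal projection $\Pi_t$ onto $V_h$ satisfies $\|Z-\Pi_tZ\|_{1,p}\le Ch\|Z\|_{W^{2,p}(\Omega)}$.

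*Proof.* Let $r=\Gamma h\le1$, with $\Gamma\ge1$ to be chosen. For $y\in\mathbb R^d$ put $\omega(x)=\omega_y(x)=e^{-|x-y|/r}$. Constants $C$ in this proof are independent of $\Gamma$ and $y$. We first record two facts.

For $e\in V_h$ let $\phi_e=N_h(\omega^2e)$. On each element there is a constant $c\simeq\omega^2$ with $|\omega^2-c|\le Cc/\Gamma$, and on that element $\omega^2e-\phi_e=(I-N_h)((\omega^2-c)e)$. Stability of $N_h$ and inverse inequalities give

$$
\|\omega^{-1}(\omega^2e-\phi_e)\|+h\|\omega^{-1}\nabla(\omega^2e-\phi_e)\|\le C\Gamma^{-1}\|\omega e\|. \tag{9}
$$

Next let $\chi=e$ or $\chi=\nabla e$. Then

$$
\|\omega_y\chi\|\le\|\omega_yg\|\ \text{ for all }y\quad\Longrightarrow\quad\|\chi\|_4\le C\Gamma^{d/4}\|g\|_4. \tag{10}
$$

Indeed, an inverse inequality on the elements meeting $B_r(y)$, followed by the Cauchy–Schwarz inequality, gives

$$
\int_{B_r(y)\cap\Omega_h}|\chi|^4\le Ch^{-d}\|\omega_yg\|^4\le C\Gamma^d\int_{\Omega_h}\omega_y^2|g|^4 .
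$$

Integrating over $y\in\mathbb R^d$ and dividing by $r^d$ proves (10).

(a) For $e=P_hg$, (9) gives

$$
\|\omega e\|^2=(e,\omega^2e-\phi_e)+(g,\phi_e)\le C\Gamma^{-1}\|\omega e\|^2+C\|\omega g\|\|\omega e\|.
$$

Fix $\Gamma$ large and use (10). This proves the case $p=4$, and $p=\frac43$ follows by duality.

(b) The case $p=2$ is coercivity. For $p=4$, extend $G$ and $g$ by zero and put $Z=\mathcal L_t^{-1}(g-\operatorname{div}G)$. Then $z=\Pi_tZ$, and by (2),
$$\Lambda:=\|Z\|_{W^{1,4}(\Omega)}\le C(\|G\|_4+\|g\|_4).$$
Put $e=z-I_hZ$ and $\xi=Z-I_hZ$. Coercivity applied to $\omega e$, symmetry and Galerkin orthogonality give

$$
\begin{aligned}
\|\omega\nabla e\|^2&\le C\,\mathfrak b_t(e,\omega^2e)+Cr^{-2}\|\omega e\|^2\\
&=C\,\mathfrak b_t(e,\omega^2e-\phi_e)+C\,\mathfrak b_t(\xi,\phi_e)+Cr^{-2}\|\omega e\|^2 .
\end{aligned}
$$

By (9) and Young's inequality, $\|\omega\nabla e\|\le C\|\omega(r^{-1}|e|+|\xi|+|\nabla\xi|)\|$. Hence, by (10) and (3),

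$$
\|e\|_{1,4}\le C\Gamma^{d/4}\big(r^{-1}\|e\|_4+\Lambda\big).
$$

The Aubin–Nitsche argument, using (2) and (3) on $\Omega$ with exponent $\frac43$, gives $\|Z-z\|_4\le Ch\|Z-z\|_{W^{1,4}(\Omega)}$. Thus $\|e\|_4\le Ch(\|e\|_{1,4}+\Lambda)$, and

$$
\|e\|_{1,4}\le C\Gamma^{d/4-1}\|e\|_{1,4}+C\Gamma^{d/4}\Lambda .
$$

Since $d<4$, the first term can be absorbed by fixing $\Gamma$ large. The last assertion of the lemma follows by applying the estimate to $\Pi_tZ-I_hZ$. ∎

### 3.2 A discrete Sobolev algebra

For $p\in\{2,4\}$ we use a seminorm of Bourgain–Brezis–Mironescu type [3] at the fixed scale $h$:

$$
[G]_p^p=h^{-d-p}\iint_{x,y\in\Omega_h,\ |x-y|\le h}|G(x)-G(y)|^p\,dx\,dy .
$$

Set

$$
\|G\|_{Y_p}=\|G\|_{\bar p}+[G]_p,\qquad \|z\|_{X_p}=\|\nabla z\|_{Y_p}\quad(z\in V_h).
$$

Thus $X_p$ is a discrete substitute for $W^{2,p}$. By Hölder's and Poincaré's inequalities, $\|G\|_{Y_2}\le C\|G\|_{Y_4}$ and $\|z\|_V\le C\|z\|_{X_2}$.

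**Lemma 2.** Let $p\in\{2,4\}$.

(a) $[GH]_p\le\|G\|_\infty[H]_p+C[G]_4\|H\|_{\bar p}$. Hence $\|GH\|_{Y_p}\le C\|G\|_{Y_4}\|H\|_{Y_p}$.

(b) Let $\Phi\in C_c^\infty$, and let $G,H$ range over a bounded subset of $Y_4$. Then, uniformly in $h$, $\Phi(G)$ is bounded in $Y_4$, and the remainder after the Taylor polynomial of degree $j$ of $\Phi(G+H)$ about $G$ is $O(\|H\|_{Y_4}^{j+1})$ in $Y_4$.

(c) $\|\operatorname{div}_hG\|_p\le C[G]_p$.

(d) Let $z\in V_h$, and let $Z$ vanish on $\partial\Omega$. If $\|Z\|_{W^{2,p}(\Omega)}+h^{-1}\|z-Z\|_{1,p}\le\Lambda$, then
$$\|\nabla(z-Z)\|_{\bar p}\le Ch^{1/4}\Lambda,\qquad\|z\|_{X_p}\le C\Lambda .$$
In particular, $\|P_hZ\|_{X_p}\le C\|Z\|_{W^{2,p}(\Omega)}$.

*Proof.* (a) Write
$$G(x)H(x)-G(y)H(y)=G(x)(H(x)-H(y))+(G(x)-G(y))H(y)$$
and apply Hölder's inequality.

(b) Clearly $[\Phi(G)]_4\le C[G]_4$. Apply this bound for the derivatives of $\Phi$, together with (a), to the integral form of the remainder.

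(c) Let $\varrho(x,y)$ be $(1-|x-y|/h)_+$, normalized so that $\int_{\Omega_h}\varrho(x,y)\,dy=1$. Mesh regularity gives $\varrho+h|\nabla_x\varrho|\le Ch^{-d}$. Put $G_0(x)=\int_{\Omega_h}\varrho(x,y)G(y)\,dy$. Then $G_0-G$ and $\nabla G_0$ are the integrals of $G(y)-G(x)$ against $\varrho$ and $\nabla_x\varrho$, respectively. Hence

$$
\|\nabla G_0\|_p+h^{-1}\|G-G_0\|_p\le C[G]_p.
$$

Now $\operatorname{div}_hG_0=P_h\operatorname{div}G_0$, and for $\psi\in L^{p'}$,

$$
|(\operatorname{div}_h(G-G_0),\psi)|=|(G-G_0,\nabla P_h\psi)|\le Ch^{-1}\|G-G_0\|_p\|P_h\psi\|_{p'}.
$$

Lemma 1(a) completes the proof of (c).

(d) Split $z-Z=(z-I_hZ)+(I_hZ-Z)$. The first estimate follows from (3), (4) and an inverse inequality, since $1-d/4\ge\frac14$. For the second, apply $[G]_p\le Ch^{-1}\|G\|_p$ to $G=\nabla(z-Z)$, and apply $\|G\|_{Y_p}\le C\|G\|_{W^{1,p}(\Omega)}$ to $G=\nabla Z$. Finally, $\|Z-P_hZ\|_{1,p}\le Ch\|Z\|_{W^{2,p}(\Omega)}$ by Lemma 1(a), (3) and an inverse inequality. ∎

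For $p=2$, the last assertion is the counterpart of the bound $\|A_hP_hZ\|\le C|Z|_{H^2}$ in [12].

For a symmetric tensor field $\mathbb A$, define self-adjoint operators on $V_h$ by

$$
A[\mathbb A]z=-\operatorname{div}_h(\mathbb A\nabla z),\qquad B[\mathbb A]=A[\mathbb A]+\lambda I .
$$

By Lemma 2 and the definition,

$$
\|A[\mathbb A]z\|_p\le C\|\mathbb A\|_{Y_4}\|z\|_{X_p},\qquad\|A[\mathbb A]z\|_{V'}\le\|\mathbb A\|_\infty\|z\|_V. \tag{11}
$$

The next lemma is a discrete Calderón–Zygmund estimate (compare [10]). It allows the discontinuous coefficients produced by the scheme.

**Lemma 3.** There is $\delta_0>0$ such that $\|\mathbb A-\mathbb A_t\|_\infty\le\delta_0$ implies $(B[\mathbb A]z,z)\simeq\|z\|_V^2$ on $V_h$. If also $[\mathbb A]_4\le L$ and $h\le h_0(L)$, then

$$
\|z\|_{X_p}\le C_L\|B[\mathbb A]z\|_p\qquad(z\in V_h,\ p\in\{2,4\}).
$$

*Proof.* The first claim follows from the coercivity of $\mathfrak b_t$. For the second, put $g=B[\mathbb A_t]z$, $\Lambda=\|g\|_p$ and $Z=\mathcal L_t^{-1}g$. Then $z=\Pi_tZ$. By (2), Lemma 1(b), Lemma 2(d) and Céa's lemma,

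$$
\|z\|_{X_p}\le C\Lambda,\qquad\|\nabla(z-Z)\|_{\bar p}\le Ch^{1/4}\Lambda,\qquad\|z-Z\|_{H^1(\Omega)}\le Ch\Lambda .
$$

The embedding $W^{2,p}(\Omega)\subset W^{1,\bar p}(\Omega)$ is compact. Ehrling's inequality for $Z$ therefore gives, for every $\epsilon>0$,

$$
\|\nabla z\|_{\bar p}\le(\epsilon+C_\epsilon h^{1/4})\Lambda+C_\epsilon\|z\|_V .
$$

By Lemma 2(a) and (c), applied to $(\mathbb A-\mathbb A_t)\nabla z$,

$$
\Lambda\le\|B[\mathbb A]z\|_p+C\delta_0\Lambda+C(1+L)\|\nabla z\|_{\bar p}.
$$

Choose $\delta_0$, then $\epsilon$, then $h_0(L)$ small, and absorb the multiples of $\Lambda$. Conclude with $\|z\|_V\le C\|B[\mathbb A]z\|$. ∎

Fix $\delta_1>0$ so that $\|\nabla(z-u(t))\|_\infty\le\delta_1$ implies two things: $\|S'(\nabla z)-\mathbb A_t\|_\infty\le\delta_0$, and $\nabla z$ stays where $W$ was not modified. Denote this convex set of functions $z\in V_h$ by $\mathcal N_t$.

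## 4. The nonlinear elliptic projection

The following lemma is in the spirit of [6, 16].

**Lemma 4.** Equation (6) has a unique solution $w(t)\in\mathcal N_t$. It is $C^4$ in $t$. For $0\le j\le4$, the errors $\eta_j=\partial_t^j(w-u)$ satisfy

$$
\|\eta_j\|+h\|\eta_j\|_{1,4}\le Ch^{k+1},\qquad\|\nabla\eta_j\|_\infty\le Ch^{1/4},\qquad\|\partial_t^jw\|_{X_4}\le C .
$$

*Proof.* Put $Q(\Xi)=S(\nabla u+\Xi)-S(\nabla u)-\mathbb A_t\Xi$. Solutions of (6) are the fixed points of the map $w\mapsto w^+$ given by

$$
\mathfrak b_t(w^+-\Pi_tu,\phi)=-(Q(\nabla(w-u)),\nabla\phi)\qquad\forall\phi\in V_h .
$$

On the ball $\|w-\Pi_tu\|_{1,4}\le h$, Lemmas 1(b) and 2(d) give $\|w-u\|_{1,4}\le Ch$ and $\|\nabla(w-u)\|_\infty\le Ch^{1/4}$. By Lemma 1(b), $\|w^+-\Pi_tu\|_{1,4}\le Ch^{5/4}$, and the map has Lipschitz constant $Ch^{1/4}$. It therefore has a fixed point. The operator in (6) is strongly monotone on $\mathcal N_t$ by Lemma 3, which gives uniqueness. The implicit function theorem gives $w\in C^4$.

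Differentiate (6) $j$ times and write $Q_j=\partial_t^j[Q(\nabla\eta_0)]$:

$$
\mathfrak b_t(\eta_j,\phi)=-\sum_{i<j}\binom ji\big((\partial_t^{j-i}\mathbb A_t)\nabla\eta_i,\nabla\phi\big)-(Q_j,\nabla\phi). \tag{12}
$$

We argue by induction on $j$. Since $Q$ vanishes to second order at $0$, and the $\nabla\eta_i$ with $i<j$ are bounded,

$$
|Q_j|\le C|\nabla\eta_0||\nabla\eta_j|+C\sum_{i<j}|\nabla\eta_i|^2 .
$$

Lemma 1(b), applied to $\partial_t^jw-I_h\partial_t^ju$, gives $\|\eta_j\|_{1,4}\le Ch^k+Ch^{1/4}\|\eta_j\|_{1,4}$. Hence $\|\eta_j\|_{1,4}\le Ch^k$, and Lemma 2(d) gives the last two assertions. It also follows that $\|Q_j\|\le Ch^{2k}\le Ch^{k+1}$ and, by (3), that $\|\eta_j\|_{H^1(\Omega)}\le Ch^k$.

For the $L^2$ bound, let $\psi=\mathcal L_t^{-1}\eta_j$. Then

$$
\|\eta_j\|_{L^2(\Omega)}^2=\mathfrak b_t(\eta_j,\psi-I_h\psi)+\mathfrak b_t(\eta_j,I_h\psi).
$$

Use (12) for the last term. In each term of the sum over $i<j$, write $I_h\psi=(I_h\psi-\psi)+\psi$, and integrate the part containing $\psi$ by parts over $\Omega$. The whole right side is then at most

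$$
C\Big(h^{k+1}+\sum_{i<j}\|\eta_i\|_{L^2(\Omega)}\Big)\|\psi\|_{H^2(\Omega)} .
$$

By (2) and induction, $\|\eta_j\|_{L^2(\Omega)}\le Ch^{k+1}$. ∎

Equations (1) and (6) give

$$
P_hf+\operatorname{div}_hS(\nabla w)=\ddot w+d_h,\qquad d_h:=P_h(\lambda\eta_0-\eta_2). \tag{13}
$$

By Lemmas 1 and 4, $\|d_h\|+\|\dot d_h\|\le Ch^{k+1}$ and $\|d_h\|_4\le Ch$.

For a solution of the scheme, define

$$
b^n=P_h\dot f(t_n)+\operatorname{div}_h\big(S'(\nabla u^n)\nabla v^n\big). \tag{14}
$$

This is the time derivative of the acceleration, as computed from the equation. By (7), (13) and the time derivative of (13),

$$
a^0=P_h(\ddot u-\lambda u)(0)+\lambda w(0),\qquad b^0=P_h(\partial_t^3u-\lambda\dot u)(0)+\lambda\dot w(0).
$$

Lemmas 2(d) and 4 now give

$$
\|a^0\|_{X_2}+\|b^0\|_V\le C,\qquad\|a^0-\ddot w(0)\|_4+\|b^0-\partial_t^3w(0)\|\le Ch. \tag{15}
$$

The first bound is the nonlinear form of the observation in [12].

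## 5. One linear time step

Write

$$
Dz^j=\frac{z^j-z^{j-1}}\tau,\qquad\mu z^j=\frac{z^j+z^{j-1}}2,\qquad\mu_\gamma z^j=\gamma z^j+(1-\gamma)z^{j-1}.
$$

For a function of time, $z^j$ means $z(t_j)$; the symbol $u^j$ is reserved for the discrete solution. We omit the index $j$ when possible. Put $\kappa=\beta-\gamma/2$ and $\hat\tau=|\kappa|^{1/2}\tau$. The two updates in (5) are equivalent to

$$
Du^j=\mu v^j+\kappa\tau^2Da^j,\qquad Dv^j=\mu_\gamma a^j. \tag{16}
$$

Let $\delta\in(0,1]$ be small. Call $\mathbb A$, and also $B=B[\mathbb A]$, **admissible** if $\mathbb A$ is an average of fields $S'(\nabla z)$ over functions $z\in V_h$ with $\|z-w(t)\|_{X_4}\le\delta$, for one common $t$.

By Lemmas 2 and 4, an admissible field satisfies $\|\mathbb A\|_{Y_4}\le C$ and $\|\mathbb A-\mathbb A_t\|_\infty\le C(\delta+h^{1/4})$. In particular,
$$(Bz,z)\le\big(1+C(\delta+h^{1/4})\big)\,\mathfrak b_t(z,z).$$
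Using Lemma 3, (11) and (8), we fix $\delta$ so small that the $\delta$-ball about $w(t)$ lies in $\mathcal N_t$, and every admissible $B$ satisfies

$$
(Bz,z)\simeq\|z\|_V^2,\qquad\|Bz\|_p\simeq\|z\|_{X_p}\ \ (p=2,4),\qquad\hat\tau^2B\le\tfrac{1+\theta}2I\ \text{ if }\kappa<0. \tag{17}
$$

For $x,y\in V_h$ define

$$
\mathcal E_B(x,y)^2=\|y\|^2+(Bx,x)+\kappa\tau^2\|Bx\|^2 .
$$

By (17), for every $\kappa$ this defines a norm, and

$$
\mathcal E_B(x,y)\simeq\|y\|+\|x\|_V+\hat\tau\|x\|_{X_2}. \tag{18}
$$

**Lemma 5.** Let $B=B[\mathbb A]$ and $B'=B[\mathbb A']$ be admissible, with $\|\mathbb A-\mathbb A'\|_{Y_4}\le L\tau$. Suppose that at one index $j$,

$$
(I+\kappa\tau^2B)Dx=\mu y+R_1+R_2,\qquad Dy+B\mu_\gamma x=\Sigma_1+\Sigma_2 .
$$

Then

$$
\begin{aligned}
\mathcal E_B(x^j,y^j)\le{}&(1+CL\tau)\,\mathcal E_{B'}(x^{j-1},y^{j-1})\\
&+C\big(\tau\|R_1\|_V+\|R_2\|+\tau\|\Sigma_1\|+\|\Sigma_2\|_{V'}+\hat\tau\|\Sigma_2\|\big).
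\end{aligned}
$$

*Proof.* By (11) and (18), $\mathcal E_B\le(1+CL\tau)\mathcal E_{B'}$. So it suffices to treat $B'=B$, $L=0$. Put $J=I+\kappa\tau^2B$, which is positive and commutes with $B$. Eliminating $y^j$ leaves the invertible operator $I+\beta\tau^2B$. Thus $(x^j,y^j)$ depends linearly on the previous values and the sources, and we treat these contributions separately.

If the sources vanish, test the two equations with $B\mu_\gamma x$ and $\mu y$, and add. Since $\mu_\gamma x=\mu x+(\gamma-\frac12)\tau Dx$,

$$
\tfrac12D\,\mathcal E_B(x,y)^2=-(\gamma-\tfrac12)\tau\,(JBDx,Dx)\le0 .
$$

If the previous values vanish, the equations read $Jx=\frac\tau2y+\tau R$ and $y+\gamma\tau Bx=\tau\Sigma$. Test them with $2\gamma Bx$ and $y$. With $\mathcal E=\mathcal E_B(x,y)$,

$$
\mathcal E^2\le2\gamma(Jx,Bx)+\|y\|^2=2\gamma\tau(R,Bx)+\tau(\Sigma,y).
$$

If $\Sigma=0$, the right side is at most $C\tau\|R\|_V\mathcal E$. It also equals $-2(R,y)$, which is at most $2\|R\|\mathcal E$.

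If $R=0$, the right side is at most $\tau\|\Sigma\|\mathcal E$. It also equals $2(\Sigma,Jx)$, which is at most $C(\|\Sigma\|_{V'}+\hat\tau\|\Sigma\|)\mathcal E$. ∎

We will use the Gagliardo–Nirenberg inequality, valid for $d\le3$:

$$
\|z\|_4\le C\|z\|^{1/4}\|z\|_V^{3/4}\qquad(z\in V_h). \tag{19}
$$

**Lemma 6.** Let $B$ be admissible and $\mathcal R=(I+\beta\tau^2B)^{-1}$. For $g_1,g_2,g_3\in V_h$,

$$
\|\mathcal R(g_1+\tau g_2+\beta\tau^2g_3)\|_{X_4}\le C\tau^{-3/4}\big(\|g_1\|_{X_2}+\|g_2\|_V+\|g_3\|_4\big).
$$

*Proof.* By (19), $\|z\|_4\le C\tau^{-3/4}\|(I+\tau^2B)^{1/2}z\|$. Every eigenvalue $s$ of $\tau^2B$ satisfies $1+s\le C(1+\beta s)$. This is clear if $\beta>0$. If $\beta=0$, then $\kappa<0$ and it follows from (17). The spectral theorem therefore gives

$$
\|B\mathcal Rg_1\|_4\le C\tau^{-3/4}\|Bg_1\|,\qquad
\|\tau B\mathcal Rg_2\|_4\le C\tau^{-3/4}\|B^{1/2}g_2\|,\qquad
\|\mathcal Rg_3\|_4\le C\tau^{-3/4}\|g_3\|.
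$$

Since $\beta\tau^2B\mathcal Rg_3=g_3-\mathcal Rg_3$, the claim follows from (17). ∎

## 6. Proof of the theorem

Set $Du^0:=v^0$. Let $\mathrm H_n(\delta',M')$ be the statement that the scheme has a solution up to index $n$ with

$$
\|u^j-w^j\|_{X_4}\le\delta',\qquad\|Du^j\|_{X_4}\le M'\qquad(0\le j\le n).
$$

For a constant $M$ chosen in Step 3, we prove

$$
\mathrm H_{n-1}(\delta/4,M)\ \Longrightarrow\ \mathrm H_n(\delta/2,M+1)\ \Longrightarrow\ \mathrm H_n(\delta/4,M). \tag{20}
$$

From now on, **$K$ denotes constants that may depend on $M$, and $C$ denotes constants that do not.** Neither depends on $h$, $\tau$ or $n$.

In Steps 1–3 we assume $\mathrm H_n(\delta/2,M+1)$ and let $1\le j\le n$. For small $\tau$, both $u^j$ and $u^{j-1}$ lie within $\delta$ of $w^j$ in $X_4$. All averages of $S'$ used in these steps are therefore admissible.

### Step 1. The error estimate

Put $e^j=u^j-w^j$, $e_v^j=v^j-\dot w^j$ and $e_a^j=a^j-\ddot w^j$. Let

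$$
\hat{\mathbb A}^j=\int_0^1S'(\nabla w^j+s\nabla e^j)\,ds,\qquad\hat B^j=B[\hat{\mathbb A}^j].
$$

Lemma 2(b) gives $\|D\hat{\mathbb A}^j\|_{Y_4}\le K$. By (13),

$$
e_a+\hat Be=G:=d_h+\lambda e. \tag{21}
$$

By (16),

$$
De=\mu e_v+\kappa\tau^2De_a+r_1,\qquad De_v=\mu_\gamma e_a+r_2, \tag{22}
$$

where $r_1=\mu\dot w+\kappa\tau^2D\ddot w-Dw$ and $r_2=\mu_\gamma\ddot w-D\dot w$. Taylor's formula and Lemma 4 give $\|r_1\|_V\le C\tau^2$ and $\|r_2\|\le C\varepsilon_\tau$.

Eliminate $e_a$ using (21). Then $(e,e_v)$ satisfies the equations of Lemma 5 with $B=\hat B^j$, $B'=\hat B^{j-1}$ and

$$
\begin{aligned}
R_1&=r_1,& R_2&=\kappa\tau^2\big(DG-(D\hat B^j)e^{j-1}\big),\\
\Sigma_1&=r_2+\mu_\gamma G,\qquad&\Sigma_2&=(1-\gamma)\tau(D\hat B^j)e^{j-1}.
\end{aligned}
$$

Let $F_j=\mathcal E_{\hat B^j}(e^j,e_v^j)$. By (11) and (18),

$$
\|R_2\|\le K\tau(h^{k+1}+F_j+F_{j-1}),\qquad\|\Sigma_2\|_{V'}+\hat\tau\|\Sigma_2\|\le K\tau F_{j-1}.
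$$

Hence $F_j\le F_{j-1}+K\tau(F_j+F_{j-1}+h^{k+1}+\varepsilon_\tau)$. Since $F_0=0$, Gronwall's lemma gives

$$
\|e^j\|_V+\|e_v^j\|\le K(h^{k+1}+\varepsilon_\tau). \tag{23}
$$

### Step 2. Discrete higher regularity

We claim that

$$
\|Da^j\|_V+\|Db^j\|+\|Dv^j\|_{X_2}\le K,\qquad\|Da^j-b^j\|\le K\tau. \tag{24}
$$

**Equations for $(a,b)$.** Put $S^j=S(\nabla u^j)$, $\mathbb A^j=S'(\nabla u^j)$, $A^j=A[\mu\mathbb A^j]$ and $B^j=A^j+\lambda I$. Taylor expansion about $\nabla u^{j-1}$, using Lemma 2(a) and (b), gives

$$
\begin{gathered}
\|D\mathbb A^j\|_{Y_4}\le K,\qquad\|DS^j-(\mu\mathbb A^j)\nabla Du^j\|_{Y_4}\le K\tau^2,\\
\|D^2\mathbb A^j\|_{Y_2}\le K(1+\|D^2u^j\|_{X_2})\qquad(j\ge2).
\end{gathered} \tag{25}
$$

The second bound is the error of the trapezoidal quadrature rule. The third holds because $D^2\mathbb A^j-S''(\nabla u^{j-1})\nabla D^2u^j$ is bounded by $K$ in $Y_4$.

Apply $D$ to the first equation of (5), and apply $\mu$ and $D$ to (14). Use (16) and the identities

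$$
\mu(\mathbb A\nabla v)=(\mu\mathbb A)\nabla\mu v+\tfrac{\tau^2}4(D\mathbb A)\nabla Dv,\qquad
D(\mathbb A\nabla v)=(\mu\mathbb A)\nabla Dv+(D\mathbb A)\nabla\mu v .
$$

The result is

$$
(I+\kappa\tau^2A^j)Da^j=\mu b^j+\rho^j,\qquad Db^j+A^jDv^j=\sigma^j+\tilde\sigma^j, \tag{26}
$$

where

$$
\begin{aligned}
\rho^j&=P_h(Df^j-\mu\dot f^j)+\operatorname{div}_h\Big(DS^j-(\mu\mathbb A^j)\nabla Du^j-\tfrac{\tau^2}4(D\mathbb A^j)\nabla Dv^j\Big),\\
\sigma^j&=P_hD\dot f^j+\operatorname{div}_h\big((D\mathbb A^j)\nabla Du^j\big),\\
\tilde\sigma^j&=-\kappa\tau^2\operatorname{div}_h\big((D\mathbb A^j)\nabla Da^j\big).
\end{aligned}
$$

**Bounds for the sources.** Put $x^j=Da^j$ and $y^j=Db^j$. Define

$$
E_j=\mathcal E_{B^j}(x^j,y^j),\qquad\bar E_j=1+\max_{1\le i\le j}E_i .
$$

By Lemma 2, (25) and (18),

$$
\|\sigma^j\|\le K,\qquad\|\tilde\sigma^j\|\le K\tau E_j .
$$

Summing $Da$ and using (15) gives $\|a^i\|\le C\bar E_j$ for $i\le j$, and so $\|Dv^j\|\le C\bar E_j$. The second equation of (26) then bounds $\|B^jDv^j\|$ by $K\bar E_j$. By (17), and then by Lemma 2 and (25),

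$$
\|Dv^j\|_{X_2}\le K\bar E_j,\qquad\|\rho^j\|\le K\tau^2\bar E_j. \tag{27}
$$

Now let $j\ge2$. By (16), $D^2u^j=\mu Dv^j+\kappa\tau(x^j-x^{j-1})$. So (18) and (27) give $\|D^2u^j\|_{X_2}\le K\bar E_j$. Moreover,

$$
D\sigma^j=P_hD^2\dot f^j+\operatorname{div}_h\big((D^2\mathbb A^j)\nabla Du^j+(D\mathbb A^{j-1})\nabla D^2u^j\big).
$$

In each product, one factor is bounded by $K$ in $Y_4$ and the other by $K\bar E_j$ in $Y_2$. Estimating $D\tilde\sigma$ and $D\rho$ by the triangle inequality, we obtain

$$
\|D\sigma^j\|+\|D\tilde\sigma^j\|\le K\bar E_j,\qquad\|D\rho^j\|\le K\tau\bar E_j. \tag{28}
$$

All these bounds are linear in $\bar E_j$.

**Propagation.** For $j\ge2$, apply $D$ to (26) and use $D^2v^j=\mu_\gamma x^j$. Then $(x,y)$ satisfies the equations of Lemma 5 with $B=B^j$, $B'=B^{j-1}$, $R_1=\Sigma_2=0$ and

$$
\begin{aligned}
R_2&=D\rho^j-\kappa\tau^2(DA^j)x^{j-1}+\kappa\tau^2\lambda Dx^j,\\
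\Sigma_1&=D\sigma^j+D\tilde\sigma^j-(DA^j)Dv^{j-1}+\lambda\mu_\gamma x^j .
\end{aligned}
$$

By (11), (18), (25), (27) and (28), $\|R_2\|+\tau\|\Sigma_1\|\le K\tau\bar E_j$. Lemma 5 gives

$$
\bar E_j\le\bar E_{j-1}+K\tau\bar E_j\qquad(j\ge2). \tag{29}
$$

**The first step.** We have $Dv^1=a^0+\gamma\tau x^1$. Divide (26) at $j=1$ by $\tau$. The result is the system of Lemma 5 with previous values $(0,0)$, $B=B'=B^1$, $\Sigma_2=0$ and

$$
\tau R_1=b^0,\qquad\tau R_2=\rho^1+\kappa\tau^2\lambda x^1,\qquad\tau\Sigma_1=\sigma^1+\tilde\sigma^1-A^1a^0+\gamma\lambda\tau x^1 .
$$

Therefore

$$
E_1\le C\big(\|b^0\|_V+\|a^0\|_{X_2}\big)+K+K\tau\bar E_1 .
$$

By (15), $\bar E_1\le K$ for small $\tau$. Then (29) gives $\bar E_j\le K$ for all $j\le n$. Together with (18) and (27), this proves the first part of (24). The second part follows from (26), which gives

$$
Da^j-b^j=-\tfrac\tau2Db^j+\rho^j-\kappa\tau^2A^jx^j .
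$$

### Step 3. Improving the induction hypothesis

Let $\epsilon=h+\tau\le1$. We interpolate between the small error (23) and the bound (24). First we show that

$$
\|b^j-\partial_t^3w^j\|\le K\epsilon^{1/3}. \tag{30}
$$

Choose an integer $l$ such that $\ell=l\tau\in[\epsilon^{1/3},2\epsilon^{1/3}]$. By (24), $\|b^i-b^j\|\le K|t_i-t_j|$ for $0\le i\le j$. Also $\|D^2v^i-b^i\|\le K\tau$ for $i\ge2$, because $D^2v^i=\mu_\gamma Da^i$.

If $j<2l$, then (30) follows from this Lipschitz bound, (15) and Lemma 4. If $j\ge2l$, use the identity

$$
\frac{v^j-2v^{j-l}+v^{j-2l}}{\ell^2}=\frac1{l^2}\sum_{i,i'=0}^{l-1}D^2v^{j-i-i'}.
$$

In $L^2$, the right side is within $K\ell$ of $b^j$. By (23) and Lemma 4, the left side is within $K\epsilon\ell^{-2}+C\ell$ of $\partial_t^3w^j$. This proves (30).

By (24) and (30), $\|De_a^j\|\le K\epsilon^{1/3}$ and $\|De_a^j\|_V\le K$. By (22) and (23), $\|De^j\|\le K\epsilon$, while $\|De^j\|_V\le K$ by hypothesis. Hence (19) gives

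$$
\|De_a^j\|_4+\|De^j\|_4\le K\epsilon^{1/12}. \tag{31}
$$

Summing over $j$ and using (15) gives $\|e_a^j\|_4+\|e^j\|_4\le K\epsilon^{1/12}$. Then (17) and (21) yield

$$
\|e^j\|_{X_4}\le C\|G^j-e_a^j\|_4\le K\epsilon^{1/12}. \tag{32}
$$

Next let $\tilde B$ be the admissible operator with coefficient $\int_0^1S'(\nabla u^{j-1}+s\tau\nabla Du^j)\,ds$. Differencing the first equation of (5) gives

$$
\tilde BDu^j=P_hDf^j-Da^j+\lambda Du^j=\big(P_hDf^j-D\ddot w^j+\lambda Dw^j\big)-De_a^j+\lambda De^j .
$$

The term in parentheses is bounded in $L^4$ independently of $M$. The constants in (17) are also independent of $M$. By (31),

$$
\|Du^j\|_{X_4}\le C_*+K\epsilon^{1/12}, \tag{33}
$$

with $C_*$ independent of $M$.

Enlarge $C_*$ so that $\|\dot w(0)\|_{X_4}\le C_*$, and **set $M=C_*+1$**. This fixes all the constants $K$. For small $h$ and $\tau$, (32) and (33) imply $\mathrm H_n(\delta/4,M)$. This is the second implication in (20).

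### Step 4. Constructing the next time step

Assume $\mathrm H_{n-1}(\delta/4,M)$, with $n\ge1$ and $t_n\le T$. Then (24) holds for $1\le j\le n-1$. In this step put $Da^0:=b^0$, and define

$$
u^*=u^{n-1}+\tau Du^{n-1},\qquad a^*=P_hf^n+\operatorname{div}_hS(\nabla u^*),\qquad B=B[S'(\nabla u^*)].
$$

Since $\|u^*-w^n\|_{X_4}\le\delta/4+K\tau$, the operator $B$ is admissible.

We seek $u^n=u^*+\tau^2z$ with $\|z\|_{X_4}\le1/\tau$. Define $a^n$ and $v^n$ by the first and third equations of (5). The remaining equation is equivalent to

$$
z=\zeta+\beta\big(a^n-a^{n-1}-\tau Da^{n-1}\big),\qquad
\zeta=\begin{cases}\frac12a^0+\beta\tau b^0,&n=1,\\[2pt] Dv^{n-1}+\frac\tau2Da^{n-1},&n\ge2.\end{cases} \tag{34}
$$

For $n\ge2$ this follows by subtracting the first identity of (16) at index $n-1$ from that at index $n$. By (15) and (24), in both cases

$$
\zeta=\zeta_1+\tau\zeta_2,\qquad\|\zeta_1\|_{X_2}+\|\zeta_2\|_V\le K .
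$$

Put $g_*=\tau^{-2}(a^*-a^{n-1}-\tau Da^{n-1})$, and consider the function

$$
\varphi(s)=P_hf(t_{n-1}+s)+\operatorname{div}_hS(\nabla u^{n-1}+s\nabla Du^{n-1}).
$$

Then $\tau^2g_*$ equals $\varphi(\tau)-2\varphi(0)+\varphi(-\tau)$ if $n\ge2$, and $\varphi(\tau)-\varphi(0)-\tau\varphi'(0)$ if $n=1$. Lemmas 1(a) and 2 give $\|\varphi''\|_4\le K$, so $\|g_*\|_4\le K$.

Finally put

$$
q(z)=\tau^{-2}\operatorname{div}_h\big(S(\nabla u^*+\tau^2\nabla z)-S(\nabla u^*)-\tau^2S'(\nabla u^*)\nabla z\big).
$$

Then $q(0)=0$. On the ball $\|z\|_{X_4}\le1/\tau$, Lemma 2 gives

$$
\|q(z)-q(z')\|_4\le K\tau\|z-z'\|_{X_4}.
$$

Since $a^n=a^*+\tau^2(-Bz+\lambda z+q(z))$, equation (34) becomes

$$
z=\Psi(z):=(I+\beta\tau^2B)^{-1}\Big(\zeta_1+\tau(\zeta_2+\beta\lambda\tau z)+\beta\tau^2\big(g_*+q(z)\big)\Big).
$$

By Lemma 6, on this ball,

$$
\|\Psi(0)\|_{X_4}\le K\tau^{-3/4},\qquad\|\Psi(z)-\Psi(z')\|_{X_4}\le K\tau^{1/4}\|z-z'\|_{X_4}.
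$$

If $K\tau^{1/4}\le\frac12$, then $\Psi$ is a contraction of the ball into itself. Its fixed point solves the time step, and

$$
\|Du^n\|_{X_4}=\|Du^{n-1}+\tau z\|_{X_4}\le M+1,\qquad\|u^n-w^n\|_{X_4}\le\delta/4+K\tau\le\delta/2 .
$$

This is the first implication in (20).

### Step 5. Conclusion

The statement $\mathrm H_0(\delta/4,M)$ holds by (7). By (20), $\mathrm H_n(\delta/4,M)$ holds whenever $t_n\le T$. In particular $u^n\in\mathcal N_{t_n}$. We imposed finitely many smallness conditions on $h$ and on $\tau$. None depends on $n$, and none bounds one of the two parameters in terms of the other.

The three error estimates follow from (23), (32) and Lemma 4.

For uniqueness, suppose that two solutions agree up to index $n-1$ and that both lie in $\mathcal N_{t_n}$ at index $n$. The difference $z$ of their displacements satisfies $z+\beta\tau^2A[\mathbb A]z=0$, where $\mathbb A$ is the average of $S'$ along the segment joining their gradients. Since $\mathcal N_{t_n}$ is convex, Lemma 3 gives $A[\mathbb A]\ge-\lambda I$. Hence $z=0$ once $\beta\lambda\tau^2<1$. ∎
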